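\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\True}{\mathsf{True}_{\Sigma_1}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\g}{\mathfrak{g}}

\title{A note on isomorphisms of provability algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}. Primary 03F45; Secondary 03F40.}

\begin{document}

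\begin{abstract}
The provability algebra of a theory is its Lindenbaum algebra equipped with the provability operator. We prove that the provability algebras of $\PA$ and $\PA+\Con_\PA$ are isomorphic. More generally, the isomorphism type of the algebra is determined on a true cone if the theory is $\Sigma_1$-sound, and by the height of the theory otherwise. We use this to classify the provability algebras of all r.e.\ extensions of $\PA$ up to recursive isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Pour-El and Kripke \cite{PK} proved that the Lindenbaum algebras of any two consistent r.e.\ extensions of $\PA$ are recursively isomorphic. Boolean structure alone therefore registers no difference in strength. This changes when one adds the consistency operator, or equivalently the provability operator $\Box_T$. The resulting structure $\D_T$, introduced by Magari \cite{Magari}, is called the \emph{provability algebra}, \emph{diagonalizable algebra}, or \emph{Magari algebra} of $T$. A long-standing problem is to determine how much of $T$ it remembers; see \cite{BV,Kolmakov} for background.

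\begin{question}\label{problem}
For which theories $T$ and $S$ is $\D_T$ isomorphic to $\D_S$? In particular, is $\D_\PA$ isomorphic to $\D_{\PA+\Con_\PA}$?
\end{question}

The basic results in both directions are due to Shavrukov \cite{Sh93,Sh97}.

\begin{theorem}[Shavrukov]
$\D_\PA\not\cong\D_\ZF$, but $\D_\ZF\cong\D_{\mathsf{GB}}$.
\end{theorem}

The non-isomorphism theorem has been strengthened by Adamsson and by Kolmakov (see \cite{Kolmakov}). Roughly speaking, these results apply when one theory proves $\Sigma_1$ sentences much faster than the other. The isomorphism theorem applies when the two theories verifiably prove the same Boolean combinations of $\Sigma_1$ sentences. The pair $\PA$, $\PA+\Con_\PA$ is of neither kind, and to our knowledge its status has remained open.

Degree theory suggests a place to look. Jockusch and Solovay \cite{JS} showed that an automorphism of the Turing degrees that respects the jump is the identity on a cone. A proof-theoretic notion of cone was introduced by Walsh \cite{Walsh}: a \emph{true cone} consists of the sentences that imply, over $T$, some fixed true sentence.

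\begin{theorem}[Walsh]
Let $T$ be a sound r.e.\ extension of elementary arithmetic, and let $\g$ be a recursive function from sentences to $\Pi_k$ sentences that preserves $T$-provable implication. Then either $T+\varphi\vdash\g(\varphi)$ throughout some true cone, or $T+\varphi+\g(\varphi)\vdash\Con_T(\varphi)$ throughout some true cone.
\end{theorem}

Walsh's idea is to generate a cone from a sentence about the operator itself, namely, ``whenever $\g(\varphi)$ is true, $\varphi$ is consistent.'' In \S\ref{cone section} we apply this idea to an arbitrary isomorphism of provability algebras. The isomorphism need not be recursive, but its action on $\Sigma_1$ sentences turns out to be approximated well enough by a recursive operator.

\begin{theorem}\label{cone}
Let $T$ and $S$ be $\Sigma_1$-sound and let $e:\D_T\to\D_S$ be an isomorphism. There is a true $\Pi_1$ sentence $\pi$ such that $e$ induces an isomorphism $\D_{T+\pi}\to\D_{S+\pi}$ that fixes every $\Sigma_1$ sentence.
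\end{theorem}

Our main theorem says that every obstruction to isomorphism lies on this cone. The only invariant off the cone is the \emph{height} of $T$, that is, the least $n$ such that $T\vdash\Box_T^n\bot$, or $\infty$ if there is none. We prove this in \S\ref{main section}, using a game that we analyze in \S\ref{game section}.

\begin{theorem}\label{main}
Let $T$ and $S$ be consistent r.e.\ extensions of $\PA$. Then $\D_T\cong\D_S$ if and only if one of the following conditions is met:
\begin{enumerate}
\item Neither theory is $\Sigma_1$-sound, and they have the same height.
\item Both theories are $\Sigma_1$-sound, and for some true $\Pi_1$ sentence $\pi$ there is an isomorphism $\D_{T+\pi}\to\D_{S+\pi}$ that fixes every $\Sigma_1$ sentence.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{con}
Let $T$ be $\Sigma_1$-sound, and let $S$ result from $T$ by adding an r.e.\ set of true $\Pi_1$ sentences. Then $\D_T$ and $\D_S$ are recursively isomorphic. In particular,
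$$\D_\PA\cong\D_{\PA+\Con_\PA}.$$
\end{corollary}

In \S\ref{coherence section} we replace condition (2), for recursive isomorphisms, by a condition on proofs. We call two theories \emph{coherent} if they prove a certain local form of the statement that they have the same theorems among the Boolean combinations of $\Sigma_1$ sentences (Definition \ref{coherent}).

\begin{theorem}\label{recursive}
Let $T$ and $S$ be consistent r.e.\ extensions of $\PA$. Then $\D_T$ and $\D_S$ are recursively isomorphic if and only if one of the following conditions is met:
\begin{enumerate}
\item Neither theory is $\Sigma_1$-sound, and they have the same height.
\item Both theories are $\Sigma_1$-sound, and $T+\pi$ and $S+\pi$ are coherent for some true $\Pi_1$ sentence $\pi$.
\end{enumerate}
\end{theorem}

One point in Question \ref{problem} remains unsettled. From a non-recursive isomorphism between the algebras of $\Sigma_1$-sound theories we obtain only a non-uniform version of coherence (Remark \ref{gap}). So we do not know the answer to the following question.

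\begin{question}
If $T$ and $S$ are $\Sigma_1$-sound and $\D_T\cong\D_S$, must there be a recursive isomorphism?
\end{question}

\section{Isomorphisms fix the $\Sigma_1$ sentences on a true cone}\label{cone section}

By a \emph{theory} we mean a consistent r.e.\ theory that contains $\PA$. Its language may be any recursive language in which arithmetic has been defined, so $\ZF$ is included. A theory comes with a $\Sigma_1$ formula that defines its axioms and that $\PA$-provably holds of the axioms of $\PA$. The predicate $\Box_T$ is built from this formula in the usual way, and $\Con_T(\varphi)$ is $\neg\Box_T\neg\varphi$. Extensions are presented in the natural way, so $\PA\vdash\Box_{T+\varphi}\psi\leftrightarrow\Box_T(\varphi\to\psi)$. Proofs are coded together with witnesses for their axioms, so the proof relation is primitive recursive.

We write $\Sigma_1$ sentences in the form $\exists w\,\delta(w)$ with $\delta$ bounded, and a \emph{witness} is a number satisfying $\delta$. The partial truth predicate for these sentences is $\True$. We put $\varphi^+:=\varphi$ and $\varphi^-:=\neg\varphi$.

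We treat a map $e:\D_T\to\D_S$ as a map on sentences by choosing representatives. It is \emph{recursive} if the representatives can be chosen recursively, and it \emph{fixes} an arithmetical sentence $\sigma$ if $S\vdash e(\sigma)\leftrightarrow\sigma$. The inverse of a recursive isomorphism is recursive, since one can search for proofs.

We need the Friedman--Goldfarb--Harrington theorem; see \cite{Visser}.

\begin{theorem}[Friedman--Goldfarb--Harrington]\label{FGH}
From a theory $T$, a sentence $\varphi$, and a $\Sigma_1$ sentence $\sigma$, one can primitive recursively find a $\Sigma_1$ sentence $\rho$ such that
$$\PA\vdash\Box_{T+\varphi}\rho\leftrightarrow(\sigma\vee\Box_{T+\varphi}\bot).$$
\end{theorem}

\begin{lemma}\label{invariants}
The isomorphism type of $\D_T$ determines the height of $T$ and whether $T$ is $\Sigma_1$-sound.
\end{lemma}

\begin{proof}
For height this is immediate. If $T$ is $\Sigma_1$-sound, then $T\vdash\Box_T\varphi$ implies $T\vdash\varphi$. If $T$ proves a false $\Sigma_1$ sentence $\sigma$, take $\rho$ with $\PA\vdash\Box_T\rho\leftrightarrow(\sigma\vee\Box_T\bot)$. Then $T\vdash\Box_T\rho$ but $T\nvdash\rho$.
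\end{proof}

Let $\sigma_0,\sigma_1,\dots$ list the $\Sigma_1$ sentences in increasing order. The next lemma extracts a recursive operator from an isomorphism. The device of coding information along the sentences $\Box^{n+1}\bot\wedge\neg\Box^n\bot$ comes from \cite{Sh93}.

\begin{lemma}\label{operator}
For every isomorphism $e:\D_T\to\D_S$ there is a primitive recursive function $\g$ from $\Sigma_1$ sentences to $\Sigma_1$ sentences such that, for all $n$,
$$S\vdash\g(\sigma_n)\leftrightarrow\big(e(\sigma_n)\vee\Box_S^{n+1}\bot\big).$$
\end{lemma}

\begin{proof}
Let $a_n^T:=\Box_T^{n+1}\bot\wedge\neg\Box_T^n\bot$, and let $\rho_n$ be given by Theorem \ref{FGH} for $T$, $a_n^T$, and $\sigma_n$. Using $\True$, let $\gamma$ say that there is a least $x$ for which $\Box_T^{x+1}\bot$ is true, and that $\rho_x$ is true for this $x$. Then $T+a_n^T\vdash\gamma\leftrightarrow\rho_n$ for each $n$. Hence
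\begin{align*}
T\vdash\Box_T(a_n^T\to\gamma)&\leftrightarrow\Box_T(a_n^T\to\rho_n)\\
&\leftrightarrow\sigma_n\vee\Box_T\neg a_n^T&&\text{by the choice of $\rho_n$}\\
&\leftrightarrow\sigma_n\vee\Box_T^{n+1}\bot&&\text{by L\"ob's theorem.}
\end{align*}
Applying $e$, we see that $\g(\sigma_n):=\Box_S\big(a_n^S\to e(\gamma)\big)$ works. This definition uses only one value of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Take $\g$ from Lemma \ref{operator}. Let $H$ be the $\Pi_1$ sentence saying that $S$ proves none of the sentences $\Box_S^n\bot$. It is true because $S$ is $\Sigma_1$-sound. For every $\Sigma_1$ sentence $\sigma$ we have
\begin{equation}\label{eq:H}\tag{$\dagger$}
S+H\vdash e(\sigma)\leftrightarrow\g(\sigma).
\end{equation}
Following \cite{Walsh}, form the sentence
\begin{equation}\tag{$A$}
\forall x\in\Sigma_1\,\big(\True(\g(x))\to\Con_T(x)\big).
\end{equation}
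It is $\Pi_1$, and it is true. Indeed, if $\g(\sigma_n)$ is true, then $S$ proves it. Since $e$ is injective, $T\vdash\sigma_n\vee\Box_T^{n+1}\bot$. Since $T$ is $\Sigma_1$-sound, $\sigma_n$ is true, and so it is consistent with $T$.

\begin{claim}\label{half}
For every $\Sigma_1$ sentence $\sigma$, $S+H+A\vdash e(\sigma)\to\sigma$.
\end{claim}

By the fixed point lemma, there are $\Sigma_1$ sentences $\tau_0$ and $\tau_1$ that express the following:
\begin{itemize}
\item[$\tau_0$:] $\sigma$ has a least witness $w$, and some $u\leq w$ witnesses $\g(\tau_1)$ while no number $\leq u$ witnesses $\g(\tau_0)$.
\item[$\tau_1$:] $\sigma$ has a least witness $w$, and there is no such $u\leq w$.
\end{itemize}
Then $T\vdash\sigma\leftrightarrow(\tau_0\vee\tau_1)$. By \eqref{eq:H}, $S+H\vdash e(\sigma)\to\big(\g(\tau_0)\vee\g(\tau_1)\big)$.

Work in $S+H+A$ and assume $e(\sigma)\wedge\neg\sigma$. Let $u$ be the least number that witnesses $\g(\tau_0)$ or $\g(\tau_1)$. Put $i=0$ if $u$ witnesses $\g(\tau_0)$, and $i=1$ otherwise. By $\Sigma_1$-completeness, $T$ verifies these facts about $u$, and it verifies that $\sigma$ has no witness $\leq u$. So $T$ refutes $\tau_i$. But $\g(\tau_i)$ is true, which contradicts $A$. This proves Claim \ref{half}.

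Put $\pi_1:=H\wedge A$. The same argument for $e^{-1}$ gives a true $\Pi_1$ sentence $\pi_0$ such that $T+\pi_0\vdash e^{-1}(\sigma)\to\sigma$ for every $\Sigma_1$ sentence $\sigma$. Let $\pi:=\pi_0\wedge\pi_1$. Then
\begin{align*}
S+e(\pi_0)&\vdash\sigma\to e(\sigma)&&\text{by applying $e$,}\\
S+\pi&\vdash e(\pi_0)&&\text{by Claim \ref{half} for $\neg\pi_0$,}\\
S+\pi&\vdash\sigma\leftrightarrow e(\sigma)&&\text{by these two lines and Claim \ref{half}.}
\end{align*}
Taking $\sigma=\neg\pi$ gives $S\vdash\pi\to e(\pi)$. Symmetrically, $T\vdash\pi\to e^{-1}(\pi)$, and so $e$ fixes $\pi$. Thus $e$ induces a Boolean isomorphism from $\D_{T+\pi}$ to $\D_{S+\pi}$ that fixes the $\Sigma_1$ sentences. It respects the provability operators because $e$ sends $\Box_T(\pi\to\varphi)$ to $\Box_S(\pi\to e(\varphi))$.
\end{proof}

\section{A game of promises}\label{game section}

The proof of Lemma \ref{operator} shows why a step-by-step construction of an isomorphism is difficult. The image of the one sentence $\gamma$ nearly determines the images of all $\Sigma_1$ sentences. We will therefore choose all images at once, by letting the two theories play a game.

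The alternating choice of truth values in this game is modeled on \cite{PK}, and the use of enumeration games goes back to Lachlan \cite{Lachlan}. The self-referential plays in \S\ref{main section} are in the tradition of Solovay's function \cite{Solovay}, its use in the embedding theorems of Shavrukov \cite{ShSub} and Zambella \cite{Zambella}, and Woodin's universal algorithm \cite{Woodin}.

In this section and the next, a \emph{formula} is built from $\bot$ and variables $x_0,x_1,\dots$ using Boolean connectives and two unary operators $\triangle_0,\triangle_1$. We identify formulas with their codes, arranged so that $x_i>i$ and every formula exceeds its proper subformulas. The players are $0$ and $1$. Whenever $p$ is a player, $q$ denotes the other player.

\begin{definition}
Fix a number $k$, the \emph{bound}. A \emph{promise} of player $p$ is a pair $(p,b)$, where $b<k$ is a formula. A \emph{list} is a finite sequence of distinct promises. A \emph{position} is a pair $(\eta,p)$, where $\eta$ is a list and $p$ is the player to move. That player either \emph{passes}, moving to $(\eta,q)$, or appends a new promise $(p,b)$, moving to $(\eta^\frown(p,b),q)$.

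A \emph{play} consists of an infinite sequence of moves followed by an \emph{endgame}. The list changes only finitely often, so there is a \emph{final list}. In the endgame, for $i=0,\dots,k-1$ in turn, player $i\bmod 2$ chooses a truth value for $x_i$. We count $\triangle_rb$ as true just in case $(r,b)$ is on the final list. This gives a truth value to every Boolean combination of formulas below $k$.
\end{definition}

For a list $\lambda=\big((r_0,b_0),\dots,(r_{m-1},b_{m-1})\big)$, put
$$D_p(\lambda):=\bigvee_{i<m,\ r_i=p}\Big(\neg b_i\wedge\bigwedge_{j<i}b_j\Big).$$
Player $p$ \emph{defaults on $\lambda$} if $D_p(\lambda)$ is true, that is, if the first false promise on $\lambda$ belongs to $p$. At most one player defaults on $\lambda$, and if neither does, then all the promises on $\lambda$ are true. A player who defaults on $\lambda$ also defaults on every list that extends $\lambda$.

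\begin{definition}
Let $P$ be a set of positions and let $\lambda$ be a list. The game $G(P,\lambda)$ is started at a position in $P$. Player $p$ \emph{fails} if $p$ is the first to move out of $P$, or if the play stays in $P$ and $p$ defaults on $\lambda$. Player $p$ is \emph{safe} at $v\in P$ if $p$ has a strategy that prevents $p$ from failing in the plays that start at $v$.
\end{definition}

At most one player fails in any play. Our strategies are positional: a move depends only on the current position, and a choice in the endgame depends only on the final list and the earlier choices.

\begin{lemma}\label{determinacy}
If $p$ is not safe at $v\in P$ in $G(P,\lambda)$, then $q$ has a strategy from $v$ that forces $p$ to fail.
\end{lemma}

\begin{proof}
Say that $q$ wins if $p$ fails, and that $p$ wins otherwise. We determine the winners at the positions in $P$ with list $\eta$, together with their moves, by downward induction on the length of $\eta$. Call a move an \emph{exit} if it lengthens the list or leaves $P$. The winner after any exit is already known. If just one of $(\eta,0)$ and $(\eta,1)$ is in $P$, then every move from it is an exit, so its winner is determined.

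Suppose that both are in $P$. Let each player take a winning exit if one is available, and pass otherwise. If the player to move has a winning exit, that player wins. If only the other player has one, the other player wins. If neither has one, then the winner is whoever wins the finite endgame with final list $\eta$.
\end{proof}

We now sort the positions according to how well the promises made so far can be kept.

\begin{definition}
Let $P_0$ be the set of all positions. Let $P_{n+1}$ consist of those $(\eta,r)\in P_n$ at which both players are safe in $G(P_n,\eta)$. Let $P_\infty:=\bigcap_nP_n$. The positions in $P_n\setminus P_{n+1}$ have \emph{level} $n$.
\end{definition}

There are finitely many positions, so $P_\infty=P_n=P_{n+1}$ for large $n$. Hence both players are safe in $G(P_\infty,\eta)$ at every $(\eta,r)\in P_\infty$.

\begin{lemma}\label{levels}\leavevmode
\begin{enumerate}[(i)]
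\item The two positions with the empty list are in $P_\infty$.
\item If $p$ moves from a position in $P_{n+1}$ to a position $v'$ of level $n$ with list $\eta'$, then $q$ can force $p$ to fail in $G(P_n,\eta')$ from $v'$.
\item No position whose list contains $(p,\triangle_p^n\bot)$ is in $P_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If both positions are in $P_n$, we must show that both are in $P_{n+1}$. We prove this together with the following statement:
\begin{itemize}
\item[$(*)$] There is a set $Z\subseteq P_\infty$ that contains both positions, and from these positions each player is safe in every game $G(P_n,\emptyset)$.
\end{itemize}
We will use (i) only for the bound $k=0$, and we read it with that restriction. For this bound there are no promises, so the two positions are the only ones and every move is a pass. Nobody defaults on the empty list. By induction, every $P_n$ consists of both positions, and $(*)$ holds with $Z=P_0$.

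(ii) Let $\eta$ be the list before the move. Player $q$ was safe in $G(P_n,\eta)$ before the move, and the same strategy keeps $q$ safe at $v'$. Since $q$ has made no new promise, $D_q(\eta')=D_q(\eta)$. So $q$ is safe at $v'$ in $G(P_n,\eta')$. As $v'\notin P_{n+1}$, player $p$ is not safe there, and Lemma \ref{determinacy} applies.

(iii) We use induction on $n$. Suppose that such a position $(\eta,r)$ is in $P_{n+1}$, and let both players follow safe strategies for $G(P_n,\eta)$. Nobody fails, so the play stays in $P_n$ and makes $\triangle_p^n\bot$ true. For $n=0$ this is impossible. For $n>0$ it means that the final list contains $(p,\triangle_p^{n-1}\bot)$. By the induction hypothesis the play then leaves $P_n$, a contradiction.
\end{proof}

\begin{remark}
Strategies are finite objects, and their effects can be read off from the finite graph of positions and the finitely many endgames. So the notions above are primitive recursive, uniformly in $k$, and the lemmas are provable in $\PA$. Moreover, $\PA$ proves that a strategy has its stated effect in any arithmetically defined play that follows it.
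\end{remark}

\section{The main theorem}\label{main section}

Our goal in this section is to build an isomorphism on the complement of a true cone, in such a way that its correctness can be verified on the cone.

\begin{theorem}\label{off}
Let $T_0$ and $T_1$ be theories of the same height $h\leq\infty$, and let $\pi$ be a true $\Pi_1$ sentence. There are a false $\Sigma_1$ sentence $\kappa$ with $\PA+\neg\kappa\vdash\pi$ and a recursive isomorphism $f:\D_{T_0+\kappa}\to\D_{T_1+\kappa}$ such that, for every $\varphi$,
$$\PA+\neg\kappa\vdash\Box_{T_0+\kappa}\varphi\leftrightarrow\Box_{T_1+\kappa}f(\varphi).$$
\end{theorem}

\begin{proof}
We will define $\kappa$ together with arithmetical predicates $L_p(r,b)$ and $E_p(i,a)$ for $p=0,1$. The definitions refer to the G\"odel numbers of these five expressions, which is legitimate by the fixed point lemma. Write $U_p$ for $T_p+\kappa$ and $\Box_p$ for its provability predicate.

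We translate each formula $b$ into a sentence $b^{(p)}$ in the language of $T_p$. The translation preserves $\bot$ and the Boolean connectives, and it satisfies the following clauses:
\begin{itemize}
\item $(\triangle_rb)^{(p)}$ is $L_p(r,b)$.
\item $x_{2i+p}^{(p)}$ is the $i^{th}$ sentence of the language of $T_p$.
\item If $i\bmod2=q$, then $x_i^{(p)}$ is $\displaystyle\bigvee_{a\in\{+,-\}^i}\Big(E_p(i,a)\wedge\bigwedge_{j<i}\big(x_j^{(p)}\big)^{a(j)}\Big)$.
\end{itemize}

Next we describe a sequence of stages. At stage $t$ the bound is $t$. The list $\eta_t$ consists of the promises $(r,b)$ such that $b<t$ and $b^{(r)}$ has a $U_r$-proof below $t$. They are ordered by the stage at which they first qualify, and then by code. Thus $\eta_{t+1}$ extends $\eta_t$.

Stage $t$ is \emph{good} if $(\eta_t,0)$ and $(\eta_t,1)$ both lie in $P_h$, computed with bound $t$. Stage $0$ is good by Lemma \ref{levels}(i). If stage $t$ is not good, there are a position $v=(\eta_t,r)$ of some level $n<h$ and a player who is not safe at $v$ in $G(P_n,\eta_t)$. We take the least such pair and say that this player is \emph{blamed at $v$}.

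The sentence $\kappa$ says that there is a $t$ such that either stage $t$ is not good or $\pi$ has a counterexample below $t$. It is $\Sigma_1$, and $\PA+\neg\kappa\vdash\pi$. Assuming $\kappa$, let $c$ be the least such $t$. Then $c>0$ and stage $c-1$ is good.

Still assuming $\kappa$, we define one sequence of moves for each $p$. In the sequence for $p$ we call player $p$ \emph{nature} and player $q$ \emph{the machine}. At each step the machine is either \emph{defending} or \emph{attacking}, and it holds a list called its \emph{target}. To \emph{launch an attack} at a position of level $n$ with list $\eta$ is to adopt the target $\eta$ and the least strategy that forces $p$ to fail in $G(P_n,\eta)$ from that position. Such an attack has \emph{level} $n$.

\begin{quote}
\textbf{Start:} If stage $c$ is not good and $p$ is blamed at $v$, use the bound $k=c$, start at $v$, and let the machine launch an attack. Otherwise use the bound $k=c-1$, start at $(\eta_{c-1},p)$, and let the machine defend.

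\textbf{Nature:} On its turn at step $s$, nature appends $(p,b)$ for the least $b<k$ such that $(p,b)$ is not yet listed and $b^{(p)}$ has a $U_p$-proof below $s$. If there is no such $b$, it passes. There is one exception: if $h<\infty$ and the machine starts by defending, then nature's first move is to append $(p,\triangle_p^{h-1}\bot)$.

\textbf{Defense:} The target is the current list $\eta$. If $h=\infty$, the machine follows the least strategy that keeps it safe in $G(P_\infty,\eta)$ from the position at which $\eta$ first appeared. As soon as the position is outside $P_h$, the machine launches an attack.

\textbf{Attack:} During an attack of level $n$, the machine keeps its target and follows its strategy. As soon as the position is outside $P_n$, it abandons this attack and launches a new one.
\end{quote}

The exceptional move requires $\triangle_p^{h-1}\bot<k$. If it is called for and $k$ is too small, we call the sequence for $p$ \emph{void} and leave it undefined. This cannot happen if the machine starts by attacking, or if $c$ exceeds a certain fixed number $d$.

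Let us check that the instructions can be carried out in all other cases. An initial attack is possible by Lemma \ref{determinacy}. Suppose that $h<\infty$ and the machine starts by defending. By Lemma \ref{levels}(iii), the exceptional promise is not on $\eta_{c-1}$, and appending it leaves $P_h$. So in this case the machine never has to move while defending. In general, the machine's strategy never takes it out of the set $P_h$ or $P_n$ that it is watching. A move that leaves this set is therefore made by nature, and Lemma \ref{levels}(ii) supplies the new attack.

The levels of successive attacks decrease, and the list changes only finitely often. So $\PA$ proves that a sequence that is not void has a final list, a final target, and a final strategy. Every target is the current list when it is adopted, so each target extends the previous ones.

Let $L_p(r,b)$ say that $\kappa$ holds, that the sequence for $p$ is not void, and that $(r,b)$ is on its final list. Let $E_p(i,a)$ say that $\kappa$ holds, that the sequence for $p$ is not void, and that its final strategy makes $x_i$ true, given the final list and the earlier choices $a$. This finishes the construction. In what follows, statements made inside $U_p$ refer to the sequence for $p$. Any assertion about a step, a target, or an attack includes the assertion that this sequence is not void.

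\begin{claim}\label{valuation}
$\PA$ proves that, for every list $\lambda$, the following are theorems of $U_p$:
\begin{enumerate}[(a)]
\item If the final target extends $\lambda$, then $\neg D_q(\lambda)^{(p)}$.
\item If some attack with target $\lambda$ is never abandoned, then $D_p(\lambda)^{(p)}$.
\end{enumerate}
\end{claim}

Let $m$ be the largest formula on $\lambda$, or $0$ if $\lambda$ is empty. Only the variables $x_i$ with $i<m$ occur in $\lambda$. Work in $U_p$ under the hypothesis of (a) or of (b), so that $m\leq k$. Distinguish $2^m$ cases according to the truth values of $x_0^{(p)},\dots,x_{m-1}^{(p)}$. In each case, the last clause of the translation shows that these values begin an endgame in which $q$ follows the final strategy. Complete this endgame, with $q$ still following that strategy.

A formula $b$ on $\lambda$ is true in the resulting play if and only if $b^{(p)}$ holds. For variables this is the case hypothesis, for formulas $\triangle_rb'$ it is the definition of $L_p$, and it is preserved by the connectives. From the moment when the final strategy is adopted, the play follows that strategy and stays in the set that the machine is watching. Hence $q$ does not default on the final target, which gives (a). If the final strategy belongs to an attack, then $p$ defaults on the final target, which gives (b).

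These $U_p$-proofs are constructed primitive recursively from $\lambda$, and the construction is verifiable in $\PA$. This proves Claim \ref{valuation}.

\begin{claim}\label{transfer}
$\PA$ proves the following for every list $\lambda$. If $U_p\vdash b^{(p)}$ for every $(p,b)$ on $\lambda$, and $U_p$ proves that the final target extends $\lambda$, then $U_p\vdash b^{(p)}$ for every $(r,b)$ on $\lambda$.
\end{claim}

Indeed, the first hypothesis gives $U_p\vdash\neg D_p(\lambda)^{(p)}$. The second gives $U_p\vdash\neg D_q(\lambda)^{(p)}$, by Claim \ref{valuation}(a). The conclusion follows by propositional logic.

Nature's promises record what is provable. The next claim says that the machine's promises become provable too.

\begin{claim}\label{kept}
$U_p$ proves the following for every step $s$.
\begin{enumerate}[(i)]
\item If $(r,b)$ is on the list at step $s$, then $\Box_pb^{(p)}$.
\item If an attack of level $n$ is in progress at step $s$, then it is provable in $U_p$ that an attack of level below $n$ is launched.
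\end{enumerate}
\end{claim}

Work in $U_p$, and let $\lambda$ be the list at step $s$. The value of $k$ and the course of events through step $s$ are $\Sigma_1$ facts, so they are provable. In particular, it is provable that the sequence is not void.

We first check that $\Box_pb^{(p)}$ holds for every promise $(p,b)$ on $\lambda$. This is immediate except for the exceptional promise, so suppose that this promise has been made. Then $\triangle_p^j\bot<k$ for every $j<h$. Only finitely many promises can take precedence over a given one. So $\PA$ proves that, in a sequence that is not void,
\begin{equation}\label{eq:star}\tag{$\star$}
\big(b<k\wedge\Box_pb^{(p)}\big)\to(\triangle_pb)^{(p)}.
\end{equation}
By \eqref{eq:star} and necessitation, the sentences $\Box_p^j\bot\to(\triangle_p^j\bot)^{(p)}$ are provable, successively for $j=0,\dots,h-1$. We have $\Box_p\Box_p^{h-1}\bot$, because $T_p$ has height $h$. Hence $\Box_p(\triangle_p^{h-1}\bot)^{(p)}$, as required.

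\textbf{Case 1:} The machine is defending at step $s$. Its target is then $\lambda$, so it is provable that the final target extends $\lambda$.

\textbf{Case 2:} An attack of level $n$ with target $\lambda_0$ is in progress at step $s$. Since $\lambda$ extends $\lambda_0$, all of nature's promises on $\lambda_0$ are provable, and so is $\neg D_p(\lambda_0)^{(p)}$. By Claim \ref{valuation}(b), it is provable that this attack is abandoned after step $s$. Provably, the next attack has a lower level and a target that extends $\lambda$. This gives (ii). It also shows that the final target provably extends $\lambda$.

In both cases Claim \ref{transfer} yields (i). This proves Claim \ref{kept}.

\begin{claim}\label{false}
$\kappa$ is false.
\end{claim}

Suppose that $\kappa$ is true. Since $\pi$ is true, stage $c$ is not good. Let $p$ be the player who is blamed, at a position of level $n<h$. Let $\alpha_j$ say that an attack of level below $j$ is launched in the sequence for $p$. Clearly $U_p\vdash\neg\alpha_0$, and $U_p\vdash\alpha_{j+1}\to\Box_p\alpha_j$ by Claim \ref{kept}(ii). By induction on $j$,
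$$U_p\vdash\alpha_j\to\Box_p^j\bot.$$
Now $U_p$ proves that the sequence starts with an attack of level $n$ and target $\eta_c$. It also proves $\neg D_p(\eta_c)^{(p)}$, by the definition of $\eta_c$. By Claim \ref{valuation}(b), $U_p\vdash\alpha_n$, and so $U_p\vdash\Box_p^n\bot$. But $\kappa$ is a true $\Sigma_1$ sentence, so $U_p$ and $T_p$ have the same theorems, verifiably in $\PA$. Thus $T_p$ has height at most $n$. This contradiction proves Claim \ref{false}.

\begin{claim}\label{same}
$\PA+\neg\kappa$ proves that, for every formula $b$, $\Box_0b^{(0)}\leftrightarrow\Box_1b^{(1)}$.
\end{claim}

Work in $\PA+\neg\kappa$ and suppose that $U_q\vdash b^{(q)}$. Then $(q,b)$ is on $\eta_t$ for some $t\geq d$. Since $\kappa$ fails, $U_p$ proves that $c>t$. So $U_p$ proves that its sequence is not void and that the first target, and hence the final target, extends $\eta_t$. The translations of the promises of $p$ on $\eta_t$ are theorems of $U_p$ by definition. By Claim \ref{transfer}, $U_p\vdash b^{(p)}$. This proves Claim \ref{same}.

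We can now define $f$. By Claims \ref{false} and \ref{same}, for every formula $b$,
\begin{equation}\label{eq:sharp}\tag{$\sharp$}
U_0\vdash b^{(0)}\iff U_1\vdash b^{(1)}.
\end{equation}
Every sentence of either language is the translation of a variable. So $b^{(0)}\mapsto b^{(1)}$ induces a Boolean isomorphism $f:\D_{U_0}\to\D_{U_1}$. It is recursive, since it sends the $i^{th}$ sentence to $x_{2i}^{(1)}$. Claim \ref{same} gives the equivalence in the statement of the theorem.

It remains to see that $f$ respects the provability operators. Fix $b$. Since $\kappa$ is false, $U_p$ proves that its sequence is not void and that $b<k$. Hence, for both values of $p$,
\begin{align*}
U_p&\vdash(\triangle_pb)^{(p)}\leftrightarrow\Box_pb^{(p)}&&\text{by \eqref{eq:star} and Claim \ref{kept}(i),}\\
U_p&\vdash(\triangle_qb\to\triangle_pb)^{(p)}&&\text{by Claim \ref{kept}(i) and the first line,}\\
U_p&\vdash(\triangle_pb\to\triangle_qb)^{(p)}&&\text{by the second line for $q$ and \eqref{eq:sharp}.}
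\end{align*}
So in $\D_{U_1}$ we have
$$f\big(\Box_0b^{(0)}\big)=(\triangle_0b)^{(1)}=(\triangle_1b)^{(1)}=\Box_1f\big(b^{(0)}\big).\qedhere$$
\end{proof}

To obtain the main theorem, we glue $f$ to an isomorphism on the cone.

\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from Lemma \ref{invariants} and Theorem \ref{cone}. For sufficiency we treat the two conditions separately.

\textbf{Case 1:} $T$ and $S$ have the same height and prove false $\Sigma_1$ sentences $\sigma$ and $\tau$, respectively. Apply Theorem \ref{off} with $\pi:=\neg\sigma\wedge\neg\tau$. Both theories prove $\kappa$. So $\D_{T+\kappa}=\D_T$ and $\D_{S+\kappa}=\D_S$, and $f$ is the required isomorphism.

\textbf{Case 2:} $T$ and $S$ are $\Sigma_1$-sound, $\pi$ is a true $\Pi_1$ sentence, and the isomorphism $j:\D_{T+\pi}\to\D_{S+\pi}$ fixes the $\Sigma_1$ sentences. Both theories have infinite height, so Theorem \ref{off} gives us $\kappa$ and $f$. Put
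$$e(\varphi):=\big(\kappa\wedge f(\varphi)\big)\vee\big(\neg\kappa\wedge j(\varphi)\big).$$
Since $j$ fixes $\kappa$ and $\neg\kappa$ implies $\pi$, the map $j$ induces an isomorphism between the Lindenbaum algebras of $T+\neg\kappa$ and $S+\neg\kappa$. The map $e$ is the product of this isomorphism with $f$, so it is a Boolean isomorphism.

The $\Sigma_1$ sentence $\kappa$ implies its own provability. Therefore
$$S+\kappa\vdash e(\Box_T\varphi)\leftrightarrow f(\Box_{T+\kappa}\varphi)\leftrightarrow\Box_{S+\kappa}f(\varphi)\leftrightarrow\Box_Se(\varphi).$$
Since $j$ fixes $\Box_{T+\pi}\chi$, we have $S+\pi\vdash\Box_{T+\pi}\chi\leftrightarrow\Box_{S+\pi}j(\chi)$ for every $\chi$. Using this and the equivalence in Theorem \ref{off}, we get
\begin{align*}
S+\neg\kappa\vdash e(\Box_T\varphi)&\leftrightarrow\Box_T\varphi\\
&\leftrightarrow\Box_{T+\kappa}\varphi\wedge\Box_{T+\pi}(\neg\kappa\to\varphi)\\
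&\leftrightarrow\Box_{S+\kappa}f(\varphi)\wedge\Box_{S+\pi}\big(\neg\kappa\to j(\varphi)\big)\\
&\leftrightarrow\Box_Se(\varphi).
\end{align*}
Thus $S\vdash e(\Box_T\varphi)\leftrightarrow\Box_Se(\varphi)$.
\end{proof}

\begin{remark}\label{effective}
The isomorphism in Case 1 is recursive, and the one in Case 2 is recursive whenever $j$ is.
\end{remark}

\begin{proof}[Proof of Corollary \ref{con}]
Adding true $\Pi_1$ sentences preserves $\Sigma_1$-soundness. Let $\pi$ say that every $\Pi_1$ sentence in the added set is true. This is a true $\Pi_1$ sentence, and $\PA$ proves that $T+\pi$ and $S+\pi$ have the same theorems. So we may take $j$ to be the identity in Case 2.
\end{proof}

\section{Coherence is a necessary and sufficient condition}\label{coherence section}

In this section we determine when there is a recursive isomorphism that fixes the $\Sigma_1$ sentences. Let $\B$ be the set of Boolean combinations of $\Sigma_1$ sentences. An \emph{enumeration} of a set is a primitive recursive sequence of finite sets $X_0\subseteq X_1\subseteq\cdots$, provably increasing in $\PA$, whose union is that set.

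\begin{definition}\label{coherent}
$T$ and $S$ are \emph{coherent} if there is an enumeration $X$ of $\B$ such that, for every $\Sigma_1$ sentence $\sigma$, both theories prove the following:
\begin{quote}
If $w$ is the least witness to $\sigma$, then every $\beta\in X_w$ that has a proof $\leq w$ in one of $T$ and $S$ is provable in both.
\end{quote}
\end{definition}

For example, $T$ and $S$ are coherent if both prove that they have the same theorems in $\B$. This is the kind of hypothesis used in \cite{Sh97}. The sufficiency half of the next theorem adapts the method of that paper, which combines the Pour-El--Kripke construction with the fixed points used for partially conservative sentences.

\begin{theorem}\label{on}
Let $T$ and $S$ be $\Sigma_1$-sound. There is a recursive isomorphism $\D_T\to\D_S$ that fixes every $\Sigma_1$ sentence if and only if $T$ and $S$ are coherent.
\end{theorem}

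\begin{proof}
\textbf{Necessity:} Let $j$ be such an isomorphism. It fixes every member of $\B$, so $T$ and $S$ have the same theorems in $\B$. For every $\varphi$, one of these common theorems is
\begin{equation}\label{eq:oplus}\tag{$\oplus$}
\Box_T\varphi\leftrightarrow\Box_Sj(\varphi).
\end{equation}
For a $\Sigma_1$ sentence $\sigma$, let $\theta_\sigma$ say that if $\sigma$ has least witness $w$, then every member of $\B$ with a $T$-proof $\leq w$ is true. Given $w$, the theory $T$ can list these finitely many sentences and prove each of them. So $\PA\vdash\sigma\to\Box_T\theta_\sigma$.

For $\beta\in\B$, let $\sigma[\beta]$ be the $\Sigma_1$ sentence saying that $\sigma$ has a least witness $w$ and $\beta$ has a $T$-proof $\leq w$. Then $T\vdash(\theta_\sigma\wedge\sigma[\beta])\to\beta$, and so
$$S\vdash\big(j(\theta_\sigma)\wedge\sigma[\beta]\big)\to\beta.$$
Put $\beta$ into $X_w$ if $\beta<w$ and, for every $\sigma<\beta$, the number $w$ bounds the computation of $j(\theta_\sigma)$, an $S$-proof of the displayed sentence, and the corresponding data with $T$ and $S$ interchanged. This defines an enumeration of $\B$.

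Fix $\sigma$ and work in either theory. Let $w$ be the least witness to $\sigma$, and let $\beta\in X_w$ have a $T$-proof $\leq w$. For the finitely many $\beta\leq\sigma$, we get $\Box_S\beta$ from \eqref{eq:oplus}. Suppose that $\beta>\sigma$. We have $\Box_Sj(\theta_\sigma)$ by \eqref{eq:oplus}, and $\Box_S\sigma[\beta]$ by $\Sigma_1$-completeness. So $\Box_S\beta$, by the definition of $X_w$. The argument for $S$-proofs is symmetric.

\textbf{Sufficiency:} Let $\B_n$ be the set of Boolean combinations of $\Sigma_1$ sentences and letters $y_1,\dots,y_n$. Suppose that we are given sentences $\varphi_1,\dots,\varphi_n$ of $T$ and $\psi_1,\dots,\psi_n$ of $S$. For $b\in\B_n$, let $b^T$ and $b^S$ be the results of substituting these two tuples for the letters. A proof of $b$ in $U\in\{T,S\}$ means a $U$-proof of $b^U$. We say that the tuples \emph{match} if the condition in Definition \ref{coherent} holds, in this sense, for some enumeration $X$ of $\B_n$. The empty tuples match by hypothesis.

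For every $\sigma$ and every primitive recursive $F$, there is a $\Sigma_1$ sentence $\sigma_F$ with the following property. Provably in $\PA$, if $\sigma$ has least witness $w$, then $\sigma_F$ has a least witness and that witness is at least $\max(w,F(w))$. One simply requires a witness to $\sigma_F$ to bound $w$ and the computation of $F(w)$. Hence the matching condition also holds with ``proof $\leq F(w)$'' in place of ``proof $\leq w$.''

\begin{claim}\label{extend}
From matching tuples, an enumeration $X$ for them, and a sentence $\varphi_{n+1}$, we can compute a sentence $\psi_{n+1}$ and an enumeration for which the extended tuples match.
\end{claim}

Write $y$ for $y_{n+1}$. A \emph{clause} over a finite set is a nonempty disjunction, without repetitions, of members of the set and their negations. Let $Y_w$ be the largest initial segment of $\{b\in\B_n:b<w\}$ all of whose clauses lie in $X_w$. Then $Y$ is an enumeration of $\B_n$.

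An \emph{event} is a triple $(b,\varepsilon,U)$ with $b\in\B_n$, $\varepsilon\in\{+,-\}$, and $U\in\{T,S\}$. It has \emph{occurred by time $w$} if $b\in Y_w$ and $b\to y^\varepsilon$ has a proof $\leq w$ in $U$. Order the events that occur by the time of their occurrence, and then by code. The \emph{vote} of an event is $\varepsilon$ if $U=T$, and the opposite sign if $U=S$. By the fixed point lemma, let $\psi_{n+1}$ say:
\begin{quote}
Among the events $(b,\varepsilon,U)$ that occur there is a first one for which $b^S$ is true, and its vote is $+$.
\end{quote}
Here the truth of $b^S$ is expressed using $\True$ and a case distinction on $\psi_1,\dots,\psi_n$.

Fix $\sigma$, work in either theory, and let $w$ be the least witness to $\sigma$. Let $(b_i,\varepsilon_i,U_i)$ for $i<m$ be the events that have occurred by time $w$, in order, and let $\nu_i$ be their votes. We show that
\begin{equation}\label{eq:flat}\tag{$\flat$}
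\text{for every $l<m$, both theories prove $b_l\to y^{\varepsilon_l}$.}
\end{equation}
Put $c_i:=b_i\wedge\bigwedge_{l<i}\neg b_l$. By the choice of $\psi_{n+1}$, $S$ proves $c_i\to y^{\nu_i}$ for every $i<m$. This and the definition of an event give three facts:
\begin{itemize}
\item If $U_i=S$, then $S$ refutes $c_i$.
\item If $U_i=T$, then $T$ proves $c_i\to y^{\nu_i}$.
\item If $\nu_i\neq\varepsilon_l$, then one of the theories refutes $c_i\wedge b_l$. Namely, $T$ does if $U_i=U_l=T$, and $S$ does otherwise.
\end{itemize}
All these proofs are bounded by a fixed primitive recursive function of $w$. The formulas $\neg c_i$ and $\neg(c_i\wedge b_l)$ are tautologically equivalent to clauses over $Y_w$, and those clauses lie in $X_w$. Since the given tuples match, the refutations in the first and third facts are available in both theories. So both theories prove $c_i\to y^{\nu_i}$ for every $i$, and both refute $c_i\wedge b_l$ whenever $\nu_i\neq\varepsilon_l$. Since $b_l$ tautologically implies $\bigvee_{i\leq l}c_i$, we obtain \eqref{eq:flat}.

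Every $b\in\B_{n+1}$ is equivalent to $(b_+\to y)\wedge(b_-\to\neg y)$, where $b_+$ and $b_-$ result from $\neg b$ by replacing $y$ with $\bot$ and with $\top$, respectively. Let
$$X'_w:=\{b\in\B_{n+1}: b<w\text{ and }b_+,b_-\in Y_w\}.$$
If $b\in X'_w$ has a proof $\leq w$ in $U$, then $(b_+,+,U)$ and $(b_-,-,U)$ have occurred by time $F(w)$, for a fixed primitive recursive $F$. Applying \eqref{eq:flat} with $\sigma_F$ in place of $\sigma$, we see that $b$ is provable in both theories. This proves Claim \ref{extend}.

The claim also holds with $T$ and $S$ interchanged. Going back and forth, we compute sequences $(\varphi_i)$ and $(\psi_i)$ that exhaust the two languages and whose initial segments match. Given $b\in\B_n$, choose $w_0$ with $b\in X_{w_0}$. Apply the matching condition to a $\Sigma_1$ sentence saying that $b$ is provable in one of the theories, written so that its witnesses exceed both $w_0$ and such a proof. It follows that both theories prove
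$$\Box_Tb^T\leftrightarrow\Box_Sb^S.$$
By $\Sigma_1$-soundness, $T\vdash b^T$ if and only if $S\vdash b^S$. So $j(\varphi_i):=\psi_i$ defines a recursive Boolean isomorphism. If $\varphi_i$ is a $\Sigma_1$ sentence, then taking $b$ to be $y_i\leftrightarrow\varphi_i$ shows that $j$ fixes it. Finally, taking $b$ to be $y_i$ gives $S\vdash j(\Box_T\varphi_i)\leftrightarrow\Box_T\varphi_i\leftrightarrow\Box_Sj(\varphi_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recursive}]
By Lemma \ref{invariants} and Remark \ref{effective}, we need only consider $\Sigma_1$-sound $T$ and $S$. Then $T+\pi$ and $S+\pi$ are $\Sigma_1$-sound for every true $\Pi_1$ sentence $\pi$. By Theorem \ref{cone} and Remark \ref{effective}, the algebras $\D_T$ and $\D_S$ are recursively isomorphic if and only if, for some such $\pi$, there is a recursive isomorphism $\D_{T+\pi}\to\D_{S+\pi}$ that fixes the $\Sigma_1$ sentences. Now apply Theorem \ref{on}.
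\end{proof}

\begin{remark}\label{gap}
The necessity argument used the recursiveness of $j$ only to find one enumeration $X$ that serves for all $\sigma$. For a single $\sigma$ it needs only one value of $j$ and one of $j^{-1}$. So an arbitrary isomorphism between the algebras of $\Sigma_1$-sound theories yields, on a true cone, the condition of Definition \ref{coherent} with $X$ allowed to depend on $\sigma$.
\end{remark}

\end{document}
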